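\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\begin{document}
\title{A simpler subquadratic tester for bipartiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bogdanov and Li (2010) conjectured that a graph which is $\eps$-far from bipartite is likely to remain $\tilde\Omega(\eps)$-far when restricted to $\tilde O(1/\eps)$ random vertices. From this conjecture they derived a one-sided tester for bipartiteness that runs in time $O(1/\eps^c)$ for some $c<2$. We give a short, self-contained proof of their theorem, valid for every $c>11/6$. Our tester queries random pairs and then runs random walks that move for free along the edges it has found. It does not sort vertices by degree, builds no auxiliary graph, and does not rely on the Goldreich--Ron theorem.

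By a separate argument we also prove the conjecture, so the tester is correct unconditionally.
\end{abstract}

\section{Introduction}

Call an $n$-vertex graph \emph{$\eps$-far from bipartite} if every two-coloring of its vertices leaves more than $\eps\binom n2$ edges monochromatic. A \emph{one-sided tester} has query access to the adjacency matrix of a graph. It must never reject a bipartite graph, and it must reject each $\eps$-far graph with probability at least $1/2$.

Goldreich, Goldwasser and Ron~\cite{GGR} showed that time polynomial in $1/\eps$ is enough for this task, whatever the size of the graph. Alon and Krivelevich~\cite{AK} brought the time down to $\tilde O(1/\eps^2)$ by proving that it suffices to inspect the subgraph on $\tilde O(1/\eps)$ random vertices. According to Bogdanov and Trevisan~\cite{BT}, non-adaptive testers need $\Omega(1/\eps^2)$ queries and adaptive ones need $\Omega(1/\eps^{3/2})$. Gonen and Ron~\cite{GonR} matched the second bound, up to logarithmic factors, on graphs of maximum degree $O(\eps n)$. For arbitrary graphs, Bogdanov and Li~\cite{BL} broke the quadratic barrier under a combinatorial conjecture, which they verified for regular graphs.

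\subsection{Our result}

The conjecture and the main theorem of~\cite{BL} are as follows.

\begin{conjecture}[Bogdanov and Li]
\label{conj}
For every graph that is $\eps$-far from bipartite, a random set of $\tilde O(1/\eps)$ vertices induces, with probability at least $1/2$, a subgraph that is $\tilde\Omega(\eps)$-far from bipartite.
\end{conjecture}

\begin{theorem}
\label{thm:main}
If Conjecture~\ref{conj} holds, then bipartiteness has a one-sided tester with running time $O(1/\eps^c)$ for a constant $c<2$.
\end{theorem}

We give a new proof, with running time $\tilde O(1/\eps^{11/6})$. It occupies Sections~\ref{sec:sample} to~\ref{sec:main}. Its only outside ingredients are the birthday paradox and the inequalities of Markov, Cauchy--Schwarz and Pinsker.

\paragraph{On the conjecture} In Section~\ref{sec:conj} we prove Conjecture~\ref{conj} for all graphs, using the matrix Chernoff bound. That section is not needed for Theorem~\ref{thm:main} as stated. Together, the two results give an unconditional tester with running time $O((\log(1/\eps)/\eps)^{11/6})$, and so show that adaptivity helps in testing bipartiteness. We do not close the gap between the exponents $3/2$ and $11/6$.

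\subsection{The algorithms of Goldreich--Ron and Bogdanov--Li}

The conjecture reduces the problem to the following one. An $n$-vertex graph has $\tilde\Omega(n)$ monochromatic edges under every coloring, and we must find an odd cycle in time $n^{2-\Omega(1)}$.

If all degrees are small, one can simulate the tester of Goldreich and Ron~\cite{GolR}. It runs about $\sqrt n$ random walks from a vertex and looks for two that reach the same endpoint with opposite parities. Its original analysis peels the graph into pieces on which walks mix well. Fei and Rubinfeld~\cite{FR} recently replaced the peeling by the construction of a solution to the Goemans--Williamson semidefinite program. Yoshida~\cite{Yos} obtained a tolerant tester by combining peeling with geometrically stopped walks.

The proof of Bogdanov and Li, the only earlier proof of Theorem~\ref{thm:main} that we know, is a reduction to the case of small degrees. It separates the vertices by degree and learns an approximate spanning forest of the high-degree part. It then classifies the components of this part by the density of their cuts, and replaces those with dense cuts by random expanders, which are generated online at a small amortized cost. The result is an XOR game, which is converted back to a graph and passed to the Goldreich--Ron tester. Using~\cite{FR} would simplify the analysis of this last step but would leave the reduction in place.

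\subsection{Our proof}

We keep the collision test of Goldreich and Ron, and the idea of Bogdanov and Li that walks should take shortcuts through a subgraph learned in advance. The reduction is not needed. The analysis rests on three observations.

First, after $n^{11/6}$ random queries, the edges found either contain an odd cycle or are expected to connect the endpoints of all but $O(n^{7/6})$ edges of the graph by paths of odd length. This holds regardless of the degrees. It is a parity version of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT} (Section~\ref{sec:sample}).

Second, we use a walk that picks a random vertex and moves there if it is a neighbor. Such a step costs one query and preserves the uniform distribution, again regardless of the degrees. Since entropy is bounded, long walks from the two ends of a typical edge have nearly the same outcome, with the parity reversed (Section~\ref{sec:walk}). This use of entropy is standard in the theory of random walks; see for instance~\cite{BDKY}.

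Third, if the endpoint of a walk usually predicted its parity, we could use the predictions to improve an \emph{optimal} coloring (Section~\ref{sec:opt}). So there are many starting points from which the prediction is poor, and from these the collision test succeeds. The recoloring is the threshold rounding of Trevisan~\cite{Tre}. Applying it to an optimal coloring is what spares us both the peeling and the semidefinite program. The outline of Sections~\ref{sec:walk} and~\ref{sec:opt} (a birthday bound, a mixing estimate, and a sum over all walks) is closest to~\cite{FR}. Geometric stopping and the notion of ambiguity appear in~\cite{Yos}.

\subsection{Notation}

A \emph{coloring} assigns $+1$ or $-1$ to each vertex, and it \emph{violates} the edges whose endpoints get the same color. Following~\cite{BL}, a graph is \emph{$m$-removed from bipartite} if every coloring violates more than $m$ edges. A \emph{random pair} is a uniform element of $V\times V$. Queries, random choices and operations on vertex names take unit time.

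For distributions $p,q$ we write $H(p)=\sum_z p(z)\ln(1/p(z))$ and $\KL(p\,\|\,q)=\sum_z p(z)\ln(p(z)/q(z))$. Pinsker's inequality states that $\norm{p-q}_1^2\le 2\,\KL(p\,\|\,q)$.

In Sections~\ref{sec:sample} to~\ref{sec:opt}, $G=(V,E)$ is a graph on $n\ge2$ vertices.

\section{Resolving most of the edges}
\label{sec:sample}

\begin{quote}
{\bf Algorithm Sample}: Query $r$ independent random pairs. Let $F$ be the graph on $V$ formed by the edges found. Reject if $F$ is not bipartite.
\end{quote}

An edge $uv$ of $G$ is \emph{resolved} if $F$ contains a path of odd length from $u$ to $v$. Let $M$ be the number of unresolved edges if $F$ is bipartite, and let $M=0$ otherwise.

\begin{claim}
\label{claim:sample}
$\E[M]\le n^3/(2r)$.
\end{claim}

\begin{proof}
Build $F$ one query at a time and let $M_i$ be the value of $M$ after $i$ queries, so that $M_0\ge\dots\ge M_r=M$. Call a query \emph{useful} if the current $F$ is bipartite and the query hits a currently unresolved edge. Query $i$ is useful with probability $2\E[M_{i-1}]/n^2\ge 2\E[M]/n^2$. A useful query either merges two components or creates the first odd cycle, so there are at most $n$ useful queries. Hence $r\cdot 2\E[M]/n^2\le n$.
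\end{proof}

\section{The random walk}
\label{sec:walk}

In this section and the next, fix a bipartite outcome $F$ and a parameter $0<\alpha\le1/2$.

\begin{quote}
{\bf Algorithm Walk}: Starting from a given vertex, repeat the following round.
\begin{enumerate}
\item \emph{Jump}: move along a path in $F$ to a uniformly random vertex $u$ of the current component of $F$.
\item With probability $\alpha$, stop. Output $u$ and the parity of the total number of edges traversed, including those in jumps.
\item \emph{Step}: choose a uniformly random $w\in V$ and query $(u,w)$. If it is an edge, move to $w$.
\end{enumerate}
\end{quote}

The path in a jump need not be constructed, because its parity can be read off a proper coloring of $F$. Given this coloring and a list of the vertices in each component, a round takes constant time and a walk takes expected time $O(1/\alpha)$.

For the walk started at $v$, define $f_v\in\R^V$ by
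\[
f_v(w)=\Pr[\text{the output is $(w,\text{even})$}]-\Pr[\text{the output is $(w,\text{odd})$}].
\]
Call $v$ \emph{ambiguous} if $\norm{f_v}_1\le1/2$. Let $k=\ceil{2\sqrt n}$.

\begin{claim}
\label{claim:birthday}
If $v$ is ambiguous, then with probability at least $1/8$, two of $2k$ independent walks from $v$ end at the same vertex with opposite parities.
\end{claim}

\begin{proof}
Let $\mu(w)$ be the smaller of the two probabilities in the definition of $f_v(w)$. Then $2\sum_w\mu(w)=1-\norm{f_v}_1\ge1/2$. We may therefore generate the output of a walk so that with probability at least $1/2$ it is \emph{fair}: the endpoint is drawn in proportion to $\mu$ and the parity is an independent fair coin.

With probability at least $1/2$, at least $k$ of the $2k$ outputs are fair. By the birthday paradox, for which the uniform distribution is the worst case, $k$ fair outputs have distinct endpoints with probability at most $e^{-k(k-1)/(2n)}<1/2$. The first two with a common endpoint have opposite parities with probability $1/2$.
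\end{proof}

\begin{claim}
\label{claim:smooth}
Every resolved edge $uv$ satisfies $f_u+f_v=0$, and
\[
\sum_{uv\in E}\norm{f_u+f_v}_1^2\le 2\alpha n^2\ln(2n).
\]
\end{claim}

\begin{proof}
The \emph{state} of the walk is its vertex and its parity, an element of $V\times\{0,1\}$. Let $p_x$ be the distribution of the output when the walk starts in state $x$. If $x=(u,i)$ and $y=(v,1-i)$, then $(p_x-p_y)(w,0)-(p_x-p_y)(w,1)=(-1)^i(f_u+f_v)(w)$ for all $w$, so
\begin{equation}
\label{eq:proj}
\norm{f_u+f_v}_1\le\norm{p_x-p_y}_1 .
\end{equation}
Put two states in the same class if one can be reached from the other along edges of $F$. A jump moves to a uniform state of the current class, so $p_x$ depends only on the class of $x$. If $uv$ is resolved, then $(u,0)$ and $(v,1)$ are in the same class, and~\eqref{eq:proj} gives $f_u+f_v=0$.

Now let $x$ be a uniformly random state, let $x'$ result from a jump at $x$, and let $y$ result from a step at $x'$. Jumps and steps have symmetric transition matrices, so $x'$ and $y$ are uniform too. The walk survives its first round with probability $1-\alpha$ and then starts afresh, so $p_x\ge(1-\alpha)\,\E[p_y\mid x]$ in every coordinate. Therefore
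\[
\E\,\KL(p_y\,\|\,p_x)=\E\sum_z p_y(z)\ln\frac1{p_x(z)}-\E H(p_y)
\le\frac{\E H(p_x)}{1-\alpha}-\E H(p_y)\le2\alpha\ln(2n),
\]
where the last inequality uses $\E H(p_x)=\E H(p_y)\le\ln(2n)$. Since $p_x=p_{x'}$, Pinsker's inequality gives $\E\norm{p_{x'}-p_y}_1^2\le4\alpha\ln(2n)$. The step from $x'$ to $y$ crosses each edge of $G$ with probability $2/n^2$, so the claim follows from~\eqref{eq:proj}.
\end{proof}

\section{Comparison with an optimal coloring}
\label{sec:opt}

Among the colorings that violate no edge of $F$, fix one that violates the fewest edges of $G$. Let $B$ be the set of edges it violates. Every edge of $B$ is unresolved, since the ends of an odd path in $F$ have different colors.

\begin{claim}
\label{claim:opt}
If $g\colon V\to\R$ satisfies $g(u)+g(v)=0$ for every edge $uv$ of $F$, then
\[
\sum_{uv\in B}\max\{\abs{g(u)},\abs{g(v)}\}\le\sum_{uv\in E}\abs{g(u)+g(v)}.
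\]
\end{claim}

\begin{proof}
For $t>0$, modify the optimal coloring by giving each vertex $v$ with $\abs{g(v)}>t$ the sign of $g(v)$ as its color. Call an edge $uv$ \emph{touched} if $t<\max\{\abs{g(u)},\abs{g(v)}\}$, and \emph{bad} if it is touched and the new coloring violates it.

Consider an edge $uv$ with $g(u)\ge\abs{g(v)}$; the other cases are symmetric. It can be bad only if $-g(v)\le t<g(u)$. These $t$ form an interval of length $\abs{g(u)+g(v)}$, which is empty for an edge of $F$.

Untouched edges keep the colors of both ends. So the new coloring violates no edge of $F$, and by optimality the number of touched edges in $B$ is at most the number of bad edges. Integrate this inequality over $t>0$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main}

We first treat a graph $G$ on $n$ vertices with a parameter $0<m\le n^2$. Set
\[
r=\ceil{n^{17/6}/m}\qquad\text{and}\qquad \alpha=\frac{m}{32\,n^{13/6}\ln(2n)} .
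\]
By Claim~\ref{claim:sample}, $\E[M]\le mn^{1/6}/2$. The algorithm is as follows.
\begin{enumerate}
\item Run algorithm Sample. If it does not reject, find the components and a proper coloring of $F$.
\item Repeat $\ceil{n^2/m}$ times: query a random pair $(u,v)$. If it is an unresolved edge, run $2k$ walks from $u$, and reject if two of them end at the same vertex with opposite parities.
\item Accept.
\end{enumerate}

\paragraph{Completeness analysis} The algorithm rejects only if $G$ has a closed walk of odd length, so it accepts every bipartite graph.

\paragraph{Soundness analysis} Let $G$ be $m$-removed from bipartite. With probability at least $1/2$ we have $M\le mn^{1/6}$. Fix such an outcome of step 1. If $F$ is not bipartite we have already rejected, so suppose it is.

The edges of $F$ are resolved, so by Claim~\ref{claim:smooth} we may apply Claim~\ref{claim:opt} to $g(v)=f_v(w)$ for each $w\in V$. Summing over $w$ gives
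\[
\sum_{uv\in B}\max\{\norm{f_u}_1,\norm{f_v}_1\}\le\sum_{uv\in E}\norm{f_u+f_v}_1\le\sqrt{M\cdot2\alpha n^2\ln(2n)}\le\frac m4 .
\]
The middle inequality is Cauchy--Schwarz with Claim~\ref{claim:smooth}, as only the $M$ unresolved edges contribute. Hence at most $m/2$ edges of $B$ have an endpoint that is not ambiguous. Since $\abs B>m$, more than $m/2$ unresolved edges have two ambiguous endpoints.

A random pair is such an edge with probability at least $m/n^2$. By Claim~\ref{claim:birthday}, step 2 rejects with probability at least $1-e^{-1/8}>1/9$. Overall the algorithm rejects with probability at least $1/18$.

\paragraph{Running time analysis} Step 1 takes time $O(n+r)$. Step 2 queries at most $2n^2/m$ random pairs, and the expected number of unresolved edges among them is at most $(2n^2/m)\cdot2\E[M]/n^2\le2n^{1/6}$. For each of these, the walks and the search for a collision take expected time $O(\sqrt n/\alpha)$. On every input, the expected total is thus
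\begin{equation}
\label{eq:time}
O\bigl(n+r+n^{2/3}/\alpha\bigr)=O\bigl(n+n^{17/6}\log n/m\bigr).
\end{equation}
Halt and accept if the time exceeds $36$ times this bound. By Markov's inequality, the rejection probability for an $m$-removed graph is still at least $1/36$.

\paragraph{The tester} Let $n=\tilde O(1/\eps)$ and $\delta=\tilde\Omega(\eps)$ be the sample size and the distance in Conjecture~\ref{conj}. Let $G$ be the subgraph of the input induced by $n$ random vertices. (If the input has fewer vertices, let $G$ be the whole input, let $n$ be its size, and let $\delta=\eps$.) Run the algorithm above on $G$ with $m=\delta\binom n2$. By~\eqref{eq:time}, this takes time
\[
O\bigl(n+n^{5/6}\log n/\delta\bigr)=\tilde O(1/\eps^{11/6}).
\]
Bipartite inputs are always accepted. If the input is $\eps$-far from bipartite, then $G$ is $m$-removed with probability at least $1/2$, so we reject with probability at least $1/72$. A constant number of independent repetitions raises this to $1/2$. This proves Theorem~\ref{thm:main} for every $c>11/6$. \qed

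\section{Proof of the conjecture}
\label{sec:conj}

\begin{theorem}
\label{thm:conj}
There are constants $C,\gamma>0$ with the following property. Let $G=(V,E)$ have $N$ vertices and be $\eps$-far from bipartite, and let $C\ln(2/\eps)/\eps\le n\le N$. With probability at least $1/2$, a uniformly random set of $n$ vertices induces a subgraph that is $\gamma\eps$-far from bipartite.
\end{theorem}

As in~\cite{GGR}, we extend a coloring of a sample $S$ to $G$ by letting each vertex consult a neighbor in $S$. The cost of the extension counts walks of length three whose ends lie in $S$. Such walks were also used for subsampling regular instances by Barak, Hardt, Holenstein and Steurer~\cite{BHHS}. We will show that the two middle vertices of the walk can be restricted to two further samples, one at a time. The cost is a quadratic form, so a matrix inequality handles all colorings of $S$ at once. Irregular degrees affect only a diagonal error term, and on colorings this term equals its trace, which is small.

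We use the matrix Chernoff bound~\cite[Theorem 1.1]{Tro} in the following form. If finitely many independent random positive semidefinite $h\times h$ matrices each have norm at most $1/\lambda$, and their expectations sum to $I$, then their sum is at least $I/2$ except with probability $he^{-\lambda/8}$. A \emph{$p$-random} subset contains each element independently with probability $p$.

\begin{claim}
\label{claim:forms}
Let $D,Q_1,\dots,Q_s$ be quadratic forms on $\R^h$, with $D$ positive definite and $0\le Q_i\le D$ for all $i$. Let $J$ be a $p$-random subset of $\{1,\dots,s\}$ and let $\lambda$ be a positive integer. Except with probability $he^{-\lambda/8}$,
\[
\sum_{i\in J}Q_i\ge\frac p2\sum_{i=1}^sQ_i-\lambda D\qquad\text{everywhere on }\R^h.
\]
\end{claim}

\begin{proof}
Choose coordinates in which $p\sum_iQ_i+\lambda D$ has matrix $I$. Then $D$ and all the $Q_i$ have norm at most $1/\lambda$. Apply the matrix Chernoff bound to the matrices $\mathbf 1_{i\in J}Q_i$ together with $\lambda$ copies of $D$. It gives $\sum_{i\in J}Q_i+\lambda D\ge\frac12(p\sum_iQ_i+\lambda D)$.
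\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Put $m=\eps\binom N2$, $p=n/(30N)$ and $\lambda=\ceil{8\ln(20n)}$. Let $S,T,U$ be independent $p$-random subsets of $V$. Write $d(v)$ for the degree of $v$ and $d_X(v)$ for its number of neighbors in a set $X$. Let $V'=\{v: d_S(v)>pd(v)/2\}$. For $X\in\{T,U\}$, call $v$ \emph{$X$-heavy} if $d_X(v)>2pd(v)$. A vertex of $V'$ that is not $X$-heavy has $d_X(v)\le4d_S(v)$.

\paragraph{Atypical degrees} The edges we will discard are accounted for by
\[
Z=p^2\sum_{v\notin V'}d(v)\;+\;p\sum_{v\text{ $T$-heavy}}d_T(v)\;+\sum_{u\in T,\ u\text{ $U$-heavy}}d_U(u).
\]
A binomial variable $\xi$ with mean $\mu>0$ has variance at most $\mu$. So $\mu\Pr[\xi\le\mu/2]\le4$ and $\E[\xi\mathbf 1_{\xi>2\mu}]\le\E[2(\xi-\mu)^2/\mu]\le2$. It follows that $\E[Z]\le(4+2+2)pN=8n/30$. By Markov's inequality, except with probability $8/30+3/30$ we have
\begin{equation}
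\label{eq:good}
Z\le n\qquad\text{and}\qquad\abs S+\abs T+\abs U\le n .
\end{equation}

\paragraph{The quadratic forms} Given $S$, let each $v\in V'$ independently pick a uniform neighbor $a(v)\in S$. For $x\in\R^S$ define
\[
\sigma_v(x)=\E_a\bigl[x_{a(v)}^2\bigr],\qquad q_{uv}(x)=\tfrac14\,\E_a\bigl[(x_{a(u)}+x_{a(v)})^2\bigr].
\]
Then $0\le q_{uv}\le(\sigma_u+\sigma_v)/2$ and $\sigma_v(x)\le\norm x_2^2/d_S(v)$. If $x$ is a coloring, then $\sigma_v(x)=1$ and $q_{uv}(x)=\Pr_a[x_{a(u)}=x_{a(v)}]$. For $X,Y\subseteq V'$, let $\Phi(X,Y)$ be the sum of $q_{uv}$ over all ordered pairs $(u,v)\in X\times Y$ with $uv\in E$.

For a coloring $x$ of $S$, give each $v\in V'$ the color $x_{a(v)}$ and color the rest of $V$ arbitrarily. This always violates more than $m$ edges, at most $\sum_{v\notin V'}d(v)$ of which have an end outside $V'$. Averaging over $a$, we get that on every coloring of $S$,
\begin{equation}
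\label{eq:start}
p^2\Phi(V',V')\ge2p^2m-2Z .
\end{equation}

\paragraph{Sampling the middle vertices} Condition on $S$, with $\abs S\le n$, and let $T'=T\cap V'$. For $u\in V'$, the form $Q_u=p\,\Phi(\{u\},V')$ is at most $D_1=\norm x_2^2+p\sum_{v\in V'}\sigma_v$, because $pd(u)\le2d_S(u)$. By Claim~\ref{claim:forms}, except with probability $1/20$ over $T$,
\begin{equation}
\label{eq:first}
p\,\Phi(T',V')\ge\tfrac12p^2\Phi(V',V')-\lambda D_1 .
\end{equation}
Now condition on $T$ as well. Let $W$ consist of the vertices of $V'$ that are not $T$-heavy, and let $U'=U\cap W$. For $v\in W$, the form $Q_v=\Phi(T',\{v\})$ is at most $D_2=2\norm x_2^2+\sum_{u\in T'}\sigma_u$, because $d_T(v)\le4d_S(v)$. By Claim~\ref{claim:forms}, except with probability $1/20$ over $U$,
\begin{equation}
\label{eq:second}
\Phi(T',U')\ge\tfrac12p\,\Phi(T',W)-\lambda D_2 .
\end{equation}
So \eqref{eq:good}, \eqref{eq:first} and \eqref{eq:second} all hold with probability at least $1-14/30>1/2$. Assume they do, and let $T''$ consist of the vertices of $T'$ that are not $U$-heavy. On colorings we have $D_1,D_2\le2n$. We also have $q_{uv}\le1$, and so
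\[
p\,\Phi(T',W)\ge p\,\Phi(T',V')-Z\qquad\text{and}\qquad\Phi(T'',U')\ge\Phi(T',U')-Z .
\]
Combining these with \eqref{eq:good}--\eqref{eq:second}, we find that on every coloring of $S$,
\begin{equation}
\label{eq:end}
\Phi(T'',U')\ge\tfrac12p^2m-5\lambda n .
\end{equation}

\paragraph{Counting violated edges} Let $x$ be a coloring of $R=S\cup T\cup U$, and let $\ell$ be the number of edges inside $R$ that it violates. For $v\in R\cap V'$ put $\beta_v=\Pr_a[x_{a(v)}=x_v]$. Then $\sum_v d_S(v)\beta_v\le2\ell$. If the ends of the walk $a(u),u,v,a(v)$ have the same color, one of its three edges is violated. Hence for each pair $(u,v)$ counted in $\Phi(T'',U')$,
\[
q_{uv}(x)\le\beta_u+\mathbf 1_{x_u=x_v}+\beta_v .
\]
Each $u\in T''$ is the first vertex of at most $4d_S(u)$ such pairs, and each $v\in U'$ is the second vertex of at most $4d_S(v)$. Summing gives $\Phi(T'',U')\le8\ell+2\ell+8\ell$. Since $p^2m\ge\eps n^2/3600$ and $\lambda=O(\log n)$, inequality~\eqref{eq:end} yields $\ell=\Omega(\eps n^2)$ when $C$ is large enough.

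Finally, if $\abs R\le n$, add uniformly random new vertices to $R$ until it has size $n$; otherwise replace it by a fresh random $n$-set. By symmetry the result is a uniformly random $n$-set. Under~\eqref{eq:good} it contains $R$, so each of its colorings violates $\Omega(\eps n^2)$ edges.
\end{proof}

\end{document}
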